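\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{remark}[theo]{{\sc Remark}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\gN}{g_{\mathrm N}}
\newcommand{\eps}{\varepsilon}

\title[Ricci flows of finite length]
{Ricci flows of finite length in the generalized Calabi metric
and singular Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke and Rubinstein showed that the K\"ahler--Ricci flow on a Fano
manifold has finite $L^2$ length exactly when a K\"ahler--Einstein metric
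exists, and asked for Riemannian counterparts. We prove that on any closed
manifold, an immortal volume-normalized Ricci flow of finite length
converges to an Einstein metric on an open set of full volume, with
singularities of codimension at least four. No curvature bound or
noncollapsing is assumed, and no diffeomorphisms are needed. The same
conclusion holds, with a compact Ricci-flat limit, for any immortal Ricci
flow along which Perelman's $\lambda$-functional decays slightly faster
than the universal rate $1/t$. Both results rest on a scale-invariant
estimate that bounds the variation of the pointed Nash entropy by the
length of the flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$, and let
$\calM$ denote the space of its smooth Riemannian metrics. Dividing Ebin's
$L^2$ metric \cite{E} by the volume gives the \emph{generalized Calabi
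metric} of Clarke--Rubinstein \cite{CR2},
$$
\gN(h,k)|_g=\frac1{\Vol(M,g)}\int_M\tr(g^{-1}hg^{-1}k)\,dV_g .
$$
The normalized Ricci flow $\partial_tg=-2(\Ric-\frac rng)$, where $r$ is
the mean of the scalar curvature $R$, traces out a path in $\calM$. If the
flow has unit volume and is immortal, i.e., defined for all $t\ge0$, then
this path has finite length precisely when
\begin{equation}\label{LengthEq}
\int_0^\infty\Big(\int_M\Big|\Ric-\frac rng\Big|^2dV_{g(t)}\Big)^{1/2}dt<\infty .
\end{equation}

For the K\"ahler--Ricci flow on a Fano manifold, Clarke--Rubinstein
\cite{CR1}, strengthening a result of Phong--Song--Sturm--Weinkove
\cite{PSSW}, proved that \eqref{LengthEq} is equivalent to the existence
of a K\"ahler--Einstein metric. In \cite[\S1]{CR2} they posed the problem
of finding such results for other classes of Riemannian manifolds, and
suggested looking at classes whose Ricci flow singularities are well
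understood. The difficulty is that the distance of $\gN$ carries very
little geometric information. Its completion consists of merely measurable
metrics, and convergence in it controls neither curvature, diameter, nor
injectivity radius \cite{Cl,CR2}. Modulo diffeomorphisms, the $L^2$
distance remembers only the volume \cite{Mi}.

The purpose of this article is to show that finite length nevertheless
produces an Einstein metric, on every closed manifold. Under
\eqref{LengthEq}, the tensors $g(t)$ themselves converge smoothly to an
Einstein metric on an open set $\Omega\subset M$ that carries all of the
volume in the limit (Theorem \ref{LengthThm}). The completion of each
component of $\Omega$ has singularities of codimension at least four. If
the Einstein constant is nonnegative, then there is only one component,
and its completion is compact (Theorem \ref{StructureThm}). In dimension
three there are thus no singularities (Corollary \ref{ThreeCor}). In
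dimension four they do occur, as we see by determining all
K\"ahler--Ricci flows that satisfy \eqref{LengthEq} (Theorem
\ref{KahlerThm}).

The method also gives a gap theorem whose statement does not mention
$\calM$. Along an immortal unnormalized Ricci flow, Perelman's functional
$\lambda(g)$, the lowest eigenvalue of $-4\Delta+R$, always satisfies
$-\frac n{2t}\le\lambda(g(t))\le0$. Decay at the rate $1/t$ is compatible
with collapse, as on the product of a circle and a hyperbolic surface. We
show that as soon as
\begin{equation}\label{DiniEq}
\int_1^\infty\sqrt{\frac{|\lambda(g(t))|}t}\;dt<\infty,
\end{equation}
for instance if $|\lambda|\le Ct^{-1}(\log t)^{-2-\eps}$, the flow
converges in the above sense to a compact, possibly singular, Ricci-flat
space (Theorem \ref{GapThm}). Conversely, \eqref{DiniEq} holds for every
flow that converges smoothly to a Ricci-flat metric on $M$.

Earlier work on Einstein limits of general Ricci flows proceeds from
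hypotheses of a different kind. Hamilton \cite{H2}, Fang--Zhang--Zhang
\cite{FZZ}, Hilaire \cite{Hi}, and Huang \cite{Hu} assume curvature
bounds, and obtain subsequential limits that may be collapsed. Stability
theorems such as that of Haslhofer--M\"uller \cite{HM} start near a given
smooth Einstein metric. Bamler's theory \cite{B1,B2} needs no curvature
bound, and describes subsequential limits, up to diffeomorphism, wherever
the pointed Nash entropy is bounded below. We rely on his regularity
theorems, and the codimension four in our results comes from there. What
has to be supplied here is the entropy bound itself, and the fact that
almost every fixed point of $M$ stays in the regular part of the flow for
all time.

Both follow from our main estimate (Theorem \ref{EntropyThm}). It says
that the total variation in time of the pointed Nash entropy, averaged
over base points, is at most a dimensional constant times the length of
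the flow. The constant depends neither on the scale nor on how collapsed
the flow is. The closest result we know is due to He--Yan
\cite[Proposition 2.8]{HY}. They commute the Laplacian with the heat
semigroup, as we do, and control the time derivative of the entropy by a
space-time integral of $|\Ric|^2$. Length is an $L^1$ norm in time and
does not bound such an integral, so we need an estimate on each time
slice. We obtain it by combining the differential Harnack inequality of
Kuang--Zhang \cite{KZ} with a square-root version of the Laplacian
estimate of Bamler--Zhang \cite{BZ}.

Section \ref{PrelimSec} fixes notation and lists the results we quote, and
Section \ref{EntropySec} proves the entropy estimate. The convergence
theorems are the subject of Section \ref{ConvSec}, and the completion of
the limit is that of Section \ref{LimitSec}. Section \ref{ExSec} treats
three-manifolds and K\"ahler manifolds. We end in Section \ref{RemSec}
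with some questions that our arguments leave open.

\section{Preliminaries}\label{PrelimSec}

\subsection{Rescaled Ricci flows}

By a \emph{rescaled Ricci flow} we mean a solution of
$$
\partial_tg=-2E,\qquad E:=\Ric-c(t)g,
$$
where $c$ is a smooth function of time. The cases of interest are $c=r/n$
and $c=0$. We write $\mu_t$, $d_t$, and $B_t(x,b)$ for the volume measure,
distance, and balls of $g(t)$. Note that $\partial_t\mu_t=-(\tr E)\mu_t$.
The Bianchi identity reads $\dv E=\frac12d\tr E$, and it implies
\begin{equation}\label{LapVarEq}
(\partial_t\Delta)u=2\langle E,\nabla^2u\rangle .
\end{equation}
If $a>0$ solves $a'=-2ca$, then $\bar g=ag$ is a Ricci flow in the time
variable $\bar t$ given by $d\bar t=a\,dt$. We call it the
\emph{associated} Ricci flow.

Let $\Box=\partial_t-\Delta$. A \emph{conjugate heat flow} is a family of
smooth positive probability measures $m_t=w\mu_t$ with
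$\partial_tm_t=-(\Delta w)\mu_t$, that is, with
$\frac d{dt}\int u\,dm_t=\int\Box u\,dm_t$ for all $u$. The conjugate heat
kernel $\nu_{x,t;s}$, $s<t$, is the one that tends to $\delta_x$ as
$s\to t$. These measures are the same for $g$ and $\bar g$, and any
conjugate heat flow satisfies $m_s=\int\nu_{x,t;s}\,dm_t(x)$.

Given a scale $\theta>0$, write $\nu=\nu_{x,t;t-\theta}=e^{-f}\mu_{t-\theta}$
and put
$$
\calS_\theta(x,t):=\int_Mf\,d\nu-\frac n2\log(4\pi e\theta).
$$
When $c=0$ this is the pointed Nash entropy \cite{HN,B1}. In general, let
$\calN_\theta(x,t)$ be the pointed Nash entropy of $\bar g$ over the time
interval corresponding to $[t-\theta,t]$. Then
$\calN_\theta-\calS_\theta=\frac n2\log\big(\theta a(t-\theta)/\int_{t-\theta}^ta\big)$,
so
\begin{equation}\label{NSEq}
-n\int_{t-\theta}^tc_-\le\calN_\theta-\calS_\theta\le n\int_{t-\theta}^tc_+ .
\end{equation}
Finally, the \emph{curvature scale} $\rho(x,t)$ is the supremum of those
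$b\le1$ for which $|\Rm|\le b^{-2}$ on $B_t(x,b)\times[t-b^2,t+b^2]$,
wherever the flow is defined.

\subsection{Heat kernel estimates and regularity}\label{FactsSubSec}

Consider a Ricci flow ($c=0$) on $M$ with $\theta R\ge-\Lambda$ on
$[t-\theta,t]$. Let $\nu$ and $f$ be as above, and let $C=C(n,\Lambda)$.
We will use the following results of Hein--Naber and Bamler.

\begin{enumerate}
\item[(F1)] \cite{HN}, \cite[Proposition 5.13]{B1}. For Lipschitz $\phi$,
$$
\int\phi^2d\nu-\Big(\int\phi\,d\nu\Big)^2\le2\theta\int|\nabla\phi|^2d\nu,
\qquad\text{and}\qquad\int|\nabla f|^2d\nu\le\frac C\theta .
$$
\item[(F2)] \cite[Proposition 5.2]{B1}. We have $\calN_\theta\to0$ as
$\theta\to0$, and
$0\le\calN_{\theta'}-\calN_\theta\le\frac n2\log(\theta/\theta')+C$ for
$\theta'\le\theta$. Also, $\calN_\theta$ is bounded below by Perelman's
$\mu$-entropy of $g(t-\theta)$ at scale $\theta$.
\item[(F3)] \cite[Proposition 3.12]{B1}. There is a point $z\in M$ with
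$\int d_{t-\theta}(z,\cdot)^2d\nu\le C\theta$.
\item[(F4)] \cite[Theorems 5.9, 7.1]{B1}. We have
$|\nabla\calN_\theta|\le C\theta^{-1/2}$ and
$e^{-f}\le C\theta^{-n/2}e^{-\calN_\theta(x,t)}$.
\item[(F5)] \cite[Theorem 6.1]{B1}. If $R\le1/\theta$ on
$B_t(x,\sqrt\theta)$, then this ball has volume at least
$C^{-1}\theta^{n/2}e^{\calN_\theta(x,t)}$.
\item[(F6)] \cite[Theorems 10.2--10.4]{B1}. Let $\theta\le1$ and $\eps,Y>0$.
(i) There is $\delta(n,\eps)>0$ such that $\calN_\theta(x,t)\ge-\delta$
implies $\rho(x,t)\ge\delta\sqrt\theta$ and $|\Rm|(x,t)\le\eps/\theta$.
(ii) There is $\gamma(n,\eps,Y)>0$ such that $\rho(x,t)\ge\sqrt\theta$ and
$\calN_\theta(x,t)\ge-Y$ imply $\calN_{\gamma\theta}(x,t)\ge-\eps$.
\item[(F7)] \cite[Theorem 2.28]{B2}. Let $\theta\le1$ and $0<p<4$. If the
flow is defined on $[t-2\theta,t]$ and $\calN_\theta(x,t)\ge-Y$, then the
space-time integral of $\rho^{-p}$ over
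$$
\Big\{(y,s):\ t-\theta\le s<t,\ \int d_s(y,\cdot)\,d\nu_{x,t;s}<\sqrt\theta\Big\}
$$
is at most $C(n,Y,p,\theta)$.
\end{enumerate}

The set in (F7) lies in Bamler's neighborhood $P^*(x,t;\sqrt\theta)$ by
\cite[Lemma 2.7]{B1}. Its volume is bounded by \cite[Theorem 8.1]{B1},
which accounts for our truncation of $\rho$ at $1$.

For a rescaled flow, a bound on $\int|c|$ over the time intervals involved
makes lengths, times, volumes, and curvature scales for $g$ and $\bar g$
comparable. The statements above then remain valid, with constants
depending on that bound and with radii and scales changed by fixed
factors. By (F2), such a change of scale alters $\calN_\theta$ by a
bounded amount.

\section{Entropy and length}\label{EntropySec}

Call an interval $[t-\theta,t]$ \emph{admissible} if $\theta R\ge-1$ on it
and $n\int_{t-\theta}^t|c|\le1$.

\begin{theo}\label{EntropyThm}
Let $g(t)$ be a rescaled Ricci flow. Let $m_t$ be either a conjugate heat
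flow or, if the volume is identically one, the measure $\mu_t$. If
$[t-\theta,t]$ is admissible for all $t\in[t_0,t_1]$, then
$$
\int_{t_0}^{t_1}\!\!\int_M|\partial_t\calS_\theta|\,dm_t\,dt
\le C(n)\int_{t_0-\theta}^{t_1}\|E\|_{L^2(m_t)}\,dt .
$$
\end{theo}

\begin{remark}{\rm
The linear dependence on the length cannot be improved. On the product of
a circle and a hyperbolic surface, both $-\calS_1$ and the length of the
normalized flow grow like $\log\bar t$.}
\end{remark}

\subsection{An estimate on a single time slice}

\begin{prop}\label{SliceProp}
Let $g(s)$, $s\in[0,1]$, be a Ricci flow with $R\ge-\Lambda$. Write
$\nu_s=\nu_{x,1;s}=e^{-f}\mu_s$, and let $\Box u=0$ with
$u(\cdot,0)=f(\cdot,0)$. Then for $0<s<1$ and $E=\Ric-kg$, with $k$ any
constant,
$$
\Big|\int_M\langle E,\nabla^2u\rangle\,d\nu_s\Big|
\le\frac{C(n,\Lambda)}{\sqrt{s(1-s)}}\,\|E\|_{L^2(\nu_s)} .
$$
\end{prop}

\begin{proof}
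Integrating by parts twice and using $\dv E=\frac12d\tr E$ gives
$$
\int\langle E,\nabla^2u\rangle\,d\nu_s
=\int\Big(E(\nabla u,\nabla f)
+\tfrac12(\tr E)\big(\Delta u-\langle\nabla u,\nabla f\rangle\big)\Big)d\nu_s .
$$
So it suffices to prove that
\begin{equation}\label{GoalEq}
\int\big((\Delta u)^2+|\nabla u|^2|\nabla f|^2\big)\,d\nu_s\le\frac C{s(1-s)} .
\end{equation}
Subtract a constant from $u$ so that $u_0=u(\cdot,0)$ has $\nu_0$-mean
zero. Let $P_s\phi$ denote the solution of the heat equation with initial
value $\phi$, and set
$$
h:=\big(P_s(1+u_0^2)\big)^{1/2},\qquad v:=P_s|\nabla u_0|^2 .
$$
The $\nu_s$-integral of a heat solution is constant in $s$, so (F1) gives
\begin{equation}\label{hvEq}
\int(h^2+v)\,d\nu_s\le C .
\end{equation}
Along a Ricci flow $|\nabla P_s\phi|\le P_s|\nabla\phi|$. Hence
$|\nabla h^2|\le2P_s(|u_0||\nabla u_0|)\le2h\sqrt v$, that is,
$|\nabla h|^2\le v$.

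We first bound the integrand of \eqref{GoalEq} pointwise. Fix $(y,s)$ and
write $\iint\psi=\int_0^s\int\psi\,d\nu_{y,s;\sigma}\,d\sigma$, so that
$\iint\Box\psi=\psi(y,s)-P_s(\psi(\cdot,0))(y)$. The identities
$$
\Box R=2|\Ric|^2,\quad\Box|\nabla u|^2=-2|\nabla^2u|^2,\quad
\Box\big(u^2+2\sigma|\nabla u|^2\big)=-4\sigma|\nabla^2u|^2
$$
give, at $(y,s)$,
\begin{gather*}
2\iint|\Ric|^2\le R+\Lambda,\qquad2\iint|\nabla^2u|^2\le v,\\
2s|\nabla u|^2+4\iint\sigma|\nabla^2u|^2\le h^2 .
\end{gather*}
By \eqref{LapVarEq},
$\Box(\sigma\Delta u)=\Delta u+2\sigma\langle\Ric,\nabla^2u\rangle$. The
Cauchy--Schwarz inequality therefore yields
$s|\Delta u|\le\sqrt{nsv/2}+h\sqrt{s(R+\Lambda)/2}$. Altogether,
\begin{equation}\label{PointwiseEq}
s\big((\Delta u)^2+|\nabla u|^2|\nabla f|^2\big)
\le nv+h^2\big(R+\Lambda+\tfrac12|\nabla f|^2\big).
\end{equation}

To integrate the last term, consider $q=2\Delta f-|\nabla f|^2+R$. By
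Perelman's computation \cite{P1},
$$
-\partial_sq-\Delta q+2\langle\nabla f,\nabla q\rangle
=-2|\Ric+\nabla^2f|^2\le-\frac1{2n}(q-\Lambda)_+^2 ,
$$
where the inequality holds because
$2(R+\Delta f)=q+|\nabla f|^2+R\ge q-\Lambda$. As in \cite{KZ}, the
maximum principle, applied backward from times approaching $1$, gives
$q\le\Lambda+2n/(1-s)$. Now integrate by parts:
\begin{align*}
\int h^2\big(R+|\nabla f|^2\big)d\nu_s
&=\int\big(h^2q+4h\langle\nabla h,\nabla f\rangle\big)d\nu_s\\
&\le\int\Big(\Big(\Lambda+\frac{2n}{1-s}\Big)h^2
+\tfrac12h^2|\nabla f|^2+8v\Big)d\nu_s .
\end{align*}
By \eqref{hvEq}, it follows that
$\int h^2(R+\frac12|\nabla f|^2)\,d\nu_s\le C/(1-s)$. Together with
\eqref{PointwiseEq} and \eqref{hvEq}, this proves \eqref{GoalEq}.
\end{proof}

\subsection{The variation of the entropy}

\begin{proof}[Proof of Theorem \ref{EntropyThm}]
Fix $x$, and write $\nu_{x,t;t-\theta}=e^{-f_t}\mu_{t-\theta}$. The
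derivative of $\int f_t\,d\nu_{x,t;t-\theta}$ has two parts. Since the
total mass is one, the part coming from $f_t$ is
$-\int\tr E(t-\theta)\,d\nu_{x,t;t-\theta}$.

For the part coming from the measure, freeze $f_t$, and let $u^\eta$ solve
$\partial_su^\eta=\Delta_{g(s+\eta)}u^\eta$ on $[t-\theta,t]$ with initial
value $f_t$. Then
$u^\eta(x,t)=\int f_t\,d\nu_{x,t+\eta;t+\eta-\theta}$. By
\eqref{LapVarEq}, $\dot u=\partial_\eta u^\eta|_{\eta=0}$ vanishes
initially and solves $\Box\dot u=2\langle E,\nabla^2u\rangle$, where
$u=u^0$. Thus
$$
\partial_t\calS_\theta(x,t)
=2\int_{t-\theta}^t\int\langle E,\nabla^2u\rangle\,d\nu_{x,t;s}\,ds
-\int\tr E\,d\nu_{x,t;t-\theta}.
$$
On an admissible interval $a$ varies by a factor of at most $e$. So, after
parabolic rescaling, Proposition \ref{SliceProp} applies to the associated
Ricci flow with $\Lambda=e^2$. Scaling back, we get
\begin{equation}\label{WorldlineEq}
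|\partial_t\calS_\theta(x,t)|
\le C\int_{t-\theta}^t\frac{\|E\|_{L^2(\nu_{x,t;s})}\,ds}{\sqrt{(t-s)(s-t+\theta)}}
+\sqrt n\,\|E\|_{L^2(\nu_{x,t;t-\theta})} .
\end{equation}

Next, $\int\nu_{x,t;s}\,dm_t(x)\le e^2m_s$ for $s\in[t-\theta,t]$. For a
conjugate heat flow the left side equals $m_s$. For $m_t=\mu_t$, its
density $w$ satisfies $-\partial_sw=\Delta w-(R-nc)w$ and $w(t)=1$, so the
bound follows from the maximum principle. Therefore
$$
\int\|E\|_{L^2(\nu_{x,t;s})}\,dm_t(x)\le e\,\|E\|_{L^2(m_s)} .
$$
Integrate \eqref{WorldlineEq} in $x$ and $t$. For fixed $s$, the integral
of $((t-s)(s-t+\theta))^{-1/2}$ over $t\in[s,s+\theta]$ equals $\pi$, and
the theorem follows.
\end{proof}

\section{Convergence of the flow}\label{ConvSec}

\subsection{The convergence theorems}

We say that $g(t)$ \emph{converges to a singular Einstein metric} if there
are a nonempty open set $\Omega\subset M$, a constant $\kappa$, and a
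Riemannian metric $g_\infty$ on $\Omega$ with
$\Ric(g_\infty)=\kappa g_\infty$, such that as $t\to\infty$,
$$
g(t)\to g_\infty\ \text{ in }C^\infty_{\rm loc}(\Omega),\qquad
\Vol(M,g(t))\to\Vol(\Omega,g_\infty)<\infty .
$$
The singularities of the limits we obtain are described in Theorem
\ref{StructureThm}.

\begin{theo}\label{LengthThm}
An immortal normalized Ricci flow of finite $\gN$-length converges to a
singular Einstein metric.
\end{theo}

\begin{theo}\label{GapThm}
An immortal Ricci flow satisfying \eqref{DiniEq} converges to a singular
Einstein metric with $\kappa=0$.
\end{theo}

The next two subsections bring the two situations into a common form. They
are treated together from \S\ref{AESubSec} on.

\subsection{The mean scalar curvature}

In Theorem \ref{LengthThm} we may assume that the volume is one. To apply
Theorem \ref{EntropyThm} we have to control $c=r/n$. It is here that the
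scale invariance of that theorem is essential.

\begin{lem}\label{rLem}
For a normalized Ricci flow of unit volume satisfying \eqref{LengthEq},
there is a constant $C$ such that $R\ge-C$ and
$|r|\le C+2\sqrt n\,\|E\|_{L^2(\mu_t)}$ for all $t$.
\end{lem}

\begin{proof}
Let $\Ric^\circ$ be the traceless Ricci tensor. Then
$\Box R=2|\Ric^\circ|^2+\frac2nR(R-r)$, and the right side is nonnegative
at a negative minimum of $R$. Hence $R\ge-C_0$, and so $r\ge-C_0$, for some
$C_0>0$.

By (F6)(i) there is $\delta=\delta(n)\in(0,1)$ such that, if $\theta\le1$
and $[t-\theta,t]$ is admissible, then $\calN_\theta(x,t)\ge-\delta$
implies $|R(x,t)|\le\frac1{4\theta}$. Choose $t_0\ge1$ such that
$\ell:=\int_{t_0-1}^\infty\|E\|_{L^2(\mu_t)}dt$ is smaller than a
dimensional constant fixed below. Put $\beta(t)=\int_{t-\theta}^t|r|$. We
then choose $\theta\le1$ so small that
$$
C_0\theta\le\delta/3,\qquad\beta(t_0)\le1/4,\qquad
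\calS_\theta(\cdot,t_0)\ge-\delta/3\ \text{ on }M .
$$
The last condition can be met by (F2), Dini's theorem, and \eqref{NSEq}.

Suppose that $\beta\le1$ on $[t_0,t_1]$, so that Theorem \ref{EntropyThm}
applies there. Let $\underline\mu$ be the pointwise minimum of the
measures $\mu_t$, $t\in[t_0,t_1]$. Its mass is at least $1-\sqrt n\,\ell$.
Let $A$ be the set of $x$ with
$\int_{t_0}^{t_1}|\partial_t\calS_\theta(x,t)|\,dt\le\delta/3$. By Theorem
\ref{EntropyThm} and Markov's inequality, for $t\in[t_0,t_1]$ and $\ell$
small,
$$
\mu_t(A)\ge\underline\mu(A)\ge1-\sqrt n\,\ell-3C(n)\ell/\delta\ge1/2 .
$$
On $A\times[t_0,t_1]$ we have
$\calN_\theta\ge\calS_\theta-C_0\theta\ge-\delta$ by \eqref{NSEq}, and so
$|R|\le\frac1{4\theta}$. Averaging $r=R-\tr E$ over $A$ gives
\begin{equation}\label{rEq}
|r|\le\frac1{4\theta}+2\sqrt n\,\|E\|_{L^2(\mu_t)}\qquad\text{on }[t_0,t_1].
\end{equation}
Consequently $\beta\le\frac12+2\sqrt n\,\ell<1$ on $[t_0,t_1]$. By
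continuity, $\beta\le1$ and \eqref{rEq} hold for all $t\ge t_0$.
\end{proof}

\subsection{The $\lambda$-functional and a weighted length}

Perelman's monotonicity formula controls $\Ric+\nabla^2f$, which is the
velocity of the flow modulo diffeomorphisms. The following inequality, a
quantitative form of the fact that closed steady gradient solitons are
Ricci-flat, recovers the velocity itself.

\begin{lem}\label{StaticLem}
Let $g\in\calM$, $f\in C^\infty(M)$, and $G=\Ric+\nabla^2f$. With norms
taken in $L^2(e^{-f}dV_g)$,
$$
\|\Ric\|+\|\nabla^2f\|+\big\||\nabla f|^2\big\|\le C(n)\|G\| .
$$
\end{lem}

\begin{proof}
All integrals are against $e^{-f}dV_g$. Put $H=\nabla^2f$,
$A=H-df\otimes df$, and $L=\tr A=\Delta f-|\nabla f|^2$. Integration by
parts and the weighted Bochner formula give
\begin{equation}\label{PartsEq}
2\int H(\nabla f,\nabla f)=-\int|\nabla f|^2L,\qquad
\int L^2=\int\big(|H|^2+G(\nabla f,\nabla f)\big).
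\end{equation}
The first identity says that
$\int|\nabla f|^4=\int(|\nabla f|^2\Delta f+2H(\nabla f,\nabla f))$, so
$\||\nabla f|^2\|\le(\sqrt n+2)\|H\|$.

Since $e^{-f}A=-\nabla^2e^{-f}$ and the Einstein tensor is
divergence-free, $\int\langle2\Ric-Rg,A\rangle=0$. Therefore, by
\eqref{PartsEq},
\begin{align*}
\int\langle2G-(\tr G)g,A\rangle
&=\int\big(2|H|^2-2H(\nabla f,\nabla f)-L\Delta f\big)\\
&=\int\big(2|H|^2-L^2\big)=\int\big(|H|^2-G(\nabla f,\nabla f)\big).
\end{align*}
Thus $\|H\|^2\le C\|G\|\|H\|$, and the lemma follows.
\end{proof}

\begin{lem}\label{WeightLem}
An immortal Ricci flow satisfying \eqref{DiniEq} carries a conjugate heat
flow $m_t=w\mu_t$, $t\in[0,\infty)$, such that
\begin{equation}\label{StandingEq}
\int_0^\infty\Big(\|E\|_{L^2(m_t)}+\int_M|\partial_tm_t|
+\int_M|\nabla\log w|^2dm_t\Big)dt<\infty .
\end{equation}
\end{lem}

\begin{proof}
Take conjugate heat kernels whose base times tend to infinity. By the
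parabolic Harnack inequality and interior estimates, a subsequence
converges smoothly on compact time intervals to a conjugate heat flow
$m_t=e^{-f}\mu_t$. The function
$\calF(t)=\int(|\nabla f|^2+R)\,dm_t$ satisfies $\calF\ge\lambda$ and
$\calF'=2\|G\|^2\ge\frac2n\calF^2$ \cite[\S1]{P1}. As $\calF$ is finite for
all time, $\calF\le0$. Hence $2\int_t^\infty\|G\|^2\le|\lambda(g(t))|$, and
$$
\int_1^\infty\|G\|\,dt\le\sum_{j\ge0}\big(2^j|\lambda(g(2^j))|\big)^{1/2}.
$$
The sum is finite by \eqref{DiniEq}, because $|\lambda|$ is nonincreasing.
Since $E=\Ric$ and $\partial_tm_t=(\Delta f-|\nabla f|^2)m_t$, Lemma
\ref{StaticLem} bounds the integrand of \eqref{StandingEq} by $C\|G\|$.
\end{proof}

\subsection{Convergence near almost every point}\label{AESubSec}

From now until the end of Section \ref{LimitSec}, $g(t)$ is a flow as in
Theorem \ref{LengthThm} or Theorem \ref{GapThm}, and constants may depend
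on it. In the first case we put $w=1$ and $m_t=\mu_t$. In the second we
take $m_t$ from Lemma \ref{WeightLem}. In both cases \eqref{StandingEq}
holds, so $m_t$ converges in total variation to a probability measure
$m_\infty$. Moreover,
\begin{equation}\label{MixEq}
\int\nu_{x,t;s}\,dm_t(x)-m_s\to0\quad\text{in total variation as }t>s\to\infty .
\end{equation}
In the second case this difference is zero. In the first, it is enough to
note that $|\frac d{dt}\int u\,d\mu_t|\le\sqrt n\,\|E\|_{L^2(\mu_t)}$ for
heat solutions with $|u|\le1$.

The scalar curvature is bounded below, and $|c|$ is at most a constant
plus an integrable function, by Lemma \ref{rLem} in the first case and
trivially in the second. So the facts of \S\ref{FactsSubSec} hold at all
scales $\theta\le2$ with uniform constants. In particular, by (F7) there
is $b_0\in(0,1)$ such that if $t$ is large, $\calN_1(x,t)\ge-Y$, and
$0<p<4$, then
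\begin{equation}\label{LpEq}
\int_{t-b_0^2}^t\int_{D(x,t;s)}\rho^{-p}\,d\mu_s\,ds\le C(Y,p),
\end{equation}
where $D(x,t;s):=\{y:\int d_s(y,\cdot)\,d\nu_{x,t;s}<4b_0\}$.

Fix $\delta$ as in (F6)(i), with $\eps=1$. Fix $\theta_0\le1$ such that
for $\theta\le\theta_0$ and large $t$, the interval $[t-\theta,t]$ is
admissible and $|\calN_\theta-\calS_\theta|\le\delta/8$. We call $x\in M$
\emph{typical} if
$$
\inf_t\frac{dm_t}{d\mu_0}(x)>0,\qquad\int_0^\infty|E|(x,t)\,dt<\infty,
$$
and $\calS_\theta(x,t)$ has a finite limit as $t\to\infty$ for every
rational $\theta\in(0,\theta_0]$.

Then $m_\infty$-almost every point is typical. Indeed, by
\eqref{StandingEq} and Fubini's theorem, the density of $m_t$ converges
almost everywhere to that of $m_\infty$, which gives the first condition.
Given the first, the second follows from \eqref{StandingEq} and the third
from Theorem \ref{EntropyThm}, again by Fubini's theorem. At a typical
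point the volume form converges to a positive limit, so $\inf_tw(x,t)>0$.
By (F2), we also have $\liminf_{t\to\infty}\calN_1(x,t)>-\infty$ there.
This is the noncollapsing that we need. Put
$$
\bar\rho(x):=\limsup_{t\to\infty}\rho(x,t).
$$

\begin{lem}\label{PositiveLem}
We have $\bar\rho>0$ at $m_\infty$-almost every point.
\end{lem}

\begin{proof}
Fix a small $\eps>0$, and choose $Y$ such that
$m_t(\{\calN_1(\cdot,t)<-Y\})\le\eps$ for large $t$. Let
$\calN_1(x,t)\ge-Y$ and $s\in I_t:=[t-2\eps,t-\eps]$. By (F3), the set
$D(x,t;s)$ contains a ball $B_s(z,b_0)$ whose complement has
$\nu_{x,t;s}$-measure at most $C\eps$. By (F2) and (F4),
$\nu_{x,t;s}\le C(Y,\eps)\mu_s$. So \eqref{LpEq} with $p=1$ gives, for any
$\eta>0$,
$$
\frac1\eps\int_{I_t}\nu_{x,t;s}\big(\{\rho(\cdot,s)<\eta\}\big)\,ds
\le C\eps+C(Y,\eps)\eta .
$$
Integrate this against $m_t$, use \eqref{MixEq}, and let $t\to\infty$.
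Fatou's lemma gives
$m_\infty(\{\bar\rho=0\})\le(C+1)\eps+C(Y,\eps)\eta$. Now let $\eta\to0$,
and then $\eps\to0$.
\end{proof}

Thus almost every point is regular along some sequence of times. Since the
entropy converges, it must then be regular at all late times, and this
leads to convergence of the metric.

\begin{lem}\label{PersistLem}
For each $Y$ there is $\gamma>0$ with the following property. Let $x$ be
typical, with $\bar\rho(x)>0$ and $\liminf\calN_1(x,t)>-Y$. Then $g(t)$
converges smoothly to a Riemannian metric $g_\infty$ on a neighborhood $U$
of $x$. The $g_\infty$-ball about $x$ of radius $\gamma\bar\rho(x)$ is
relatively compact in $U$, and
$|\Rm(g_\infty)|\le(\gamma\bar\rho(x))^{-2}$ on it.
\end{lem}

\begin{proof}
By (F6)(ii), there is a rational
$\theta\in[\gamma_1\bar\rho(x)^2,\theta_0]$, where $\gamma_1=\gamma_1(Y)>0$,
with $\limsup\calN_\theta(x,t)\ge-\delta/2$. Since $\calS_\theta(x,t)$
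converges, $\liminf\calN_\theta(x,t)\ge-3\delta/4$. By (F6)(i), there is
$\gamma_2(Y)>0$ such that
$$
\rho(x,t)>b:=\gamma_2\bar\rho(x)\qquad\text{for all large }t .
$$
In the rest of the proof constants may depend on $x$, but not on $t$. By
(F5) and Shi's estimates, the flow has uniformly bounded geometry, to all
orders, on $B_t(x,\frac34b)\times[t-\frac34b^2,t+\frac34b^2]$. So interior
estimates for linear parabolic equations hold there uniformly, once we
pass to the associated Ricci flow.

Let $Q_t=B_t(x,b/2)\times[t-b^2/2,t]$. The Harnack inequality for the
conjugate heat equation gives $w\ge C^{-1}w(x,t+b^2/2)\ge C^{-1}$ on
$Q_t$, a bound that is trivial when $w=1$. Under the Ricci flow, the
traceless Ricci tensor solves a homogeneous linear system of the form
$\Box\Ric^\circ=\Rm*\Ric^\circ$. Hence, at time $t$,
$$
\sup_{B_t(x,b/4)}|\nabla^j\Ric^\circ|\le C_j\iint_{Q_t}|\Ric^\circ|\,d\mu_s\,ds
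\le C_j\int_{t-1}^t\|E\|_{L^2(m_s)}\,ds .
$$
The trace of $E$ is controlled by its mean over $B_t(x,b/4)$ and by the
identity $d\tr E=\frac{2n}{n-2}\dv\Ric^\circ$. Therefore
\begin{equation}\label{LocalEq}
\sup_{B_t(x,b/4)}|\nabla^jE|\le C_je(t),\qquad
e(t):=\|E\|_{L^2(m_t)}+\int_{t-1}^t\|E\|_{L^2(m_s)}\,ds,
\end{equation}
and $e$ is integrable.

Choose $t_1$ large, with $2C_0\int_{t_1}^\infty e<\log2$, and let
$U=B_{t_1}(x,b/8)$. As long as $U\subset B_t(x,b/4)$, \eqref{LocalEq} gives
$\frac12g(t_1)\le g(t)\le2g(t_1)$ on $U$, and hence
$U\subset B_t(x,\sqrt2\,b/8)$. So the inclusion persists for all
$t\ge t_1$. All covariant derivatives of $\partial_tg$ are then integrable
in time, uniformly on $U$. As in \cite{H1}, this implies smooth convergence
on $U$. The remaining assertions hold with $\gamma=\gamma_2/16$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{LengthThm} and \ref{GapThm}]
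Let $\Omega'$ be the largest open set on which $g(t)$ converges locally
smoothly to a Riemannian metric $g_\infty$, and let $\mu_\infty$ be the
volume measure of $g_\infty$. By the last two lemmas,
$m_\infty(\Omega')=1$. On $\Omega'$ the functions $\sqrt w$ converge in
$L^2_{\rm loc}$, and by \eqref{StandingEq} their gradients tend to zero in
$L^2$ along a sequence of times. So on each component of $\Omega'$ the
measure $m_\infty$ is a constant multiple of $\mu_\infty$. Let $\Omega$ be
the union of the components where this constant is nonzero. Each of them
has finite volume, and $\mu_\infty$-almost every point of $\Omega$ is
typical.

At a typical point $x\in\Omega$ we have $\int_t^{t+1}|E|(x,s)\,ds\to0$,
while $g$ and $\Ric$ converge. Hence $\Ric(g_\infty)=\kappa g_\infty$ at
$x$, for a number $\kappa$ that satisfies
\begin{equation}\label{kappaEq}
\int_t^{t+1}|c-\kappa|\to0 .
\end{equation}
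This shows that $\kappa$ is independent of $x$. By continuity, $g_\infty$
is Einstein on $\Omega$.

In Theorem \ref{LengthThm} we have $w=1$, so $\Vol(\Omega,g_\infty)=1$ and
the proof is complete. In Theorem \ref{GapThm} we have $c=0$, so
$\kappa=0$. There the convergence of the total volume remains to be shown.
It is part (2) of Theorem \ref{StructureThm}, whose proof uses only what
has been established so far.
\end{proof}

\section{The metric completion of the limit}\label{LimitSec}

\begin{theo}\label{StructureThm}
Let $g(t)$ be as in Theorem \ref{LengthThm} or Theorem \ref{GapThm}, and
let $(\Omega,g_\infty)$ be the limit constructed above. Let $X$ be the
metric completion of a component $\Omega_0$ of $\Omega$, and let
$\Sigma=X\setminus\Omega_0$.
\begin{enumerate}
\item Closed balls in $X$ are compact. In each of them, $\Sigma$ has upper
Minkowski dimension at most $n-4$, and $|\Rm(g_\infty)|\in L^q$ for all
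$q<2$. If $n=3$, then $\Sigma$ is empty.
\item If $\kappa\ge0$, then $\Omega=\Omega_0$, the space $X$ is compact,
and $\Vol(M,g(t))\to\Vol(\Omega,g_\infty)$.
\end{enumerate}
\end{theo}

Below, $B(x,b)$ is a ball in $(\Omega_0,g_\infty)$. Let $\rho_\infty(x)$ be
the supremum of those $b\le1$ for which $B(x,b)$ is relatively compact in
$\Omega_0$ and $|\Rm(g_\infty)|\le b^{-2}$ on it. This function is
positive and $1$-Lipschitz, and it is at most the distance to $\Sigma$.

On compact subsets of $\Omega_0$ we have $d_t\le d_{g_\infty}+o(1)$. So by
(F4), for each bounded $B\subset\Omega_0$ there is $Y$ with
$\liminf\calN_1>-Y$ on $B$. Lemma \ref{PersistLem} and (F5) then provide
$\gamma=\gamma(B)>0$ such that
\begin{align}
\rho_\infty&\ge\gamma\bar\rho&&\text{almost everywhere on }B,\label{rhoEq}\\
\mu_\infty(B(y,b))&\ge\gamma b^n&&\text{for }y\in B,\ b\le\rho_\infty(y).\label{SmallBallEq}
\end{align}
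Since $\Omega_0$ has finite volume, \eqref{SmallBallEq} implies that closed
bounded subsets of $\{\rho_\infty\ge\eps\}$ are compact. We will use the
cutoff function
$$
\chi_\eps:=\min\{1,(\rho_\infty/\eps-1)_+\},
$$
extended by zero outside $\Omega_0$. If $\rho_\infty^{-3}$ is integrable on
$B$, then
\begin{equation}\label{CutoffEq}
\int_B\big(|\nabla\chi_\eps|^2+1-\chi_\eps\big)\,d\mu_\infty\le C(B)\,\eps .
\end{equation}

Call a scale $\theta$ \emph{allowed} if $\theta\le2$ or $\kappa=0$. At an
allowed scale, (F1)--(F4) hold for all sufficiently large $t$, with
constants independent of $\theta$. Indeed, if $\kappa=0$, then by
\eqref{kappaEq} the factor $a$ is asymptotically constant on intervals of
any fixed length. The bound $R\ge-n/(2\bar t\,)$ for the associated Ricci
flow then gives $\liminf_{t\to\infty}\min R\ge0$.

\subsection{The heat kernel near the singular set}

If $\phi$ is Lipschitz, then by (F1), at allowed scales,
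\begin{equation}\label{DriftEq}
\Big|\frac d{d\theta}\int\phi\,d\nu_{x,t;t-\theta}\Big|
=\Big|\int\langle\nabla\phi,\nabla f\rangle\,d\nu_{x,t;t-\theta}\Big|
\le\frac C{\sqrt\theta}\,\|\nabla\phi\|_{L^2(\nu_{x,t;t-\theta})}.
\end{equation}
For $x\in\Omega_0$, let $\psi_b=(1-d_{g_\infty}(x,\cdot)/b)_+$ on
$\Omega_0$, and $\psi_b=0$ elsewhere. If $b<\rho_\infty(x)$, then $\psi_b$
has compact support in $\Omega_0$. So for large $t$, \eqref{DriftEq} gives
\begin{equation}\label{TentEq}
\int\psi_b\,d\nu_{x,t;t-\theta}\ge1-C\sqrt\theta/b\qquad\text{for all }\theta\le1 .
\end{equation}

\begin{lem}\label{IntegrableLem}
For $x\in\Omega_0$ and $0<p<4$, the function $\rho_\infty^{-p}$ is
integrable on $B(x,2b_0)$.
\end{lem}

\begin{proof}
Take $b$ small, and then $\eps$ small. By \eqref{TentEq},
$\nu_{x,t;s}(B(x,b))\ge\frac12$ for $t-\eps\le s<t$ and $t$ large. With
(F3) this gives
$\int d_s(x,\cdot)\,d\nu_{x,t;s}\le2b+C\sqrt\eps<b_0$. Hence any compact
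$K\subset B(x,2b_0)$ lies in $D(x,t;s)$ for these $s$, once $t$ is large.
By \eqref{LpEq} there are times $s_i\to\infty$ with
$\int_K\rho(\cdot,s_i)^{-p}d\mu_{s_i}\le C$, where $C$ is independent of
$K$. Fatou's lemma gives $\int_K\bar\rho^{\,-p}d\mu_\infty\le C$, and we
conclude by \eqref{rhoEq}.
\end{proof}

The next lemma says that no heat is lost through $\Sigma$.

\begin{lem}\label{NoLossLem}
Suppose that $\rho_\infty^{-3}$ is integrable on $B(x,b)$ and that $\theta$
is allowed. Then, with $K$ ranging over the compact subsets of $B(x,b)$,
$$
\sup_K\ \liminf_{t\to\infty}\nu_{x,t;t-\theta}(K)\ge1-C\sqrt\theta/b,
$$
where $C$ is independent of $x$, $b$, and $\theta$.
\end{lem}

\begin{proof}
Let $b'=\min\{b,\rho_\infty(x)/2\}$ and $\eps\le\rho_\infty(x)/4$. Then
$\phi=\chi_\eps\psi_{b/2}$ has compact support in $B(x,b)$, and
$\psi_{b'/2}\le\phi\le1$. Fix a small $\theta'>0$. At scales between
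$\theta'$ and $\theta$, (F4) bounds the density of the conjugate heat
kernel based at $(x,t)$, uniformly for large $t$. So by \eqref{CutoffEq},
the norm in \eqref{DriftEq} is at most $C/b+C'\sqrt\eps$ for large $t$,
with $C'$ independent of $\eps$. Integrate \eqref{DriftEq} from $\theta'$
to $\theta$, and use \eqref{TentEq} at $\theta'$. This gives
$$
\liminf_{t\to\infty}\int\phi\,d\nu_{x,t;t-\theta}
\ge1-C\sqrt{\theta'}/b'-C\sqrt\theta\,\big(1/b+C'\sqrt\eps\big).
$$
Let $\eps\to0$, and then $\theta'\to0$.
\end{proof}

Take $\theta=\gamma_0b^2$ in Lemma \ref{NoLossLem}, with $\gamma_0\le1$
fixed so that $C\sqrt{\gamma_0}\le\frac12$. Whenever the lemma applies,
(F4) then yields
\begin{equation}\label{VolEq}
\mu_\infty(B(x,b))\ge C^{-1}b^n\exp\Big(\liminf_{t\to\infty}\calN_{\gamma_0b^2}(x,t)\Big).
\end{equation}

\subsection{Proof of Theorem \ref{StructureThm}}

\begin{proof}[Proof of {\rm(1)}]
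By Lemma \ref{IntegrableLem}, \eqref{VolEq} holds for $b\le b_0$. So balls
of radius $b\le b_0$ centered in a given bounded set have volume at least
$\gamma b^n$. As $\Omega_0$ has finite volume, bounded sets are totally
bounded, and closed balls in $X$ are compact. It follows that
$\rho_\infty^{-p}$, $p<4$, is integrable on every bounded set. This gives
the assertion on $\Rm$, and shows that Lemma \ref{NoLossLem} applies to
all balls.

Consider a $2\eps$-separated set of points of $\Sigma$ in a fixed ball.
The $\eps$-balls about them are disjoint, have volume at least
$\gamma(\eps/2)^n$, and lie in a bounded part of $\{\rho_\infty\le\eps\}$,
whose volume is at most $C\eps^p$. So there are at most $C\eps^{p-n}$ such
points, for any $p<4$. This proves the dimension bound. If $n=3$, we may
take $p>3$, and so $\Sigma=\emptyset$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
We first show that $\Omega_0$ is bounded. If $\kappa>0$, then
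$\int_0^\infty a\,dt<\infty$ by \eqref{kappaEq}, so the associated Ricci
flow lives on a finite time interval. By (F2) and Perelman's monotonicity
formula \cite[\S3]{P1}, $\calN_1$ is bounded below on
$M\times[1,\infty)$. By \eqref{VolEq}, all unit balls in $\Omega_0$ have
volume bounded below, and so $\Omega_0$ is bounded.

Let $\kappa=0$, fix $x_0\in\Omega_0$, and suppose that $y$ is at distance
$2b$ from $x_0$, with $b$ large. By (F4) and (F2),
$$
\liminf\calN_{\gamma_0b^2}(y,t)\ge\liminf\calN_{\gamma_0b^2}(x_0,t)-C\ge-n\log b-C .
$$
So by \eqref{VolEq}, the volume of $B(y,b)$ is bounded below independently
of $b$. But this ball is disjoint from $B(x_0,b)$, whose complement in
$\Omega_0$ has volume tending to zero as $b\to\infty$. Hence $b$ is
bounded. In both cases $X$ is compact, by (1).

It remains to show that $\Omega_0$ accounts for all of $M$ in the limit.
For $y\in M$, put
$$
\nu_y=\nu_{y,t;t-1},\qquad u_t(y)=\int\chi_\eps\,d\nu_y .
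$$
We claim that there is $C$, independent of $\eps$, such that for
$t\ge t(\eps)$,
\begin{equation}\label{GapEq}
u_t(y)\ge1/2\quad\Longrightarrow\quad u_t(y)\ge1-C\eps .
\end{equation}
Indeed, for large $t$ the support of $\chi_\eps$ lies in
$B_{t-1}(x_0,\operatorname{diam}X+1)$. If $u_t(y)\ge\frac12$, then (F3)
gives $\int d_{t-1}(x_0,\cdot)\,d\nu_y\le C$. Now
$\nu_{y,t;t-2}=\int\nu_{y',t-1;t-2}\,d\nu_y(y')$, and entropy is concave.
Together with the gradient bound in (F4), this gives
$$
\calS_2(y,t)+\frac n2\log2\ge\int\calS_1(\cdot,t-1)\,d\nu_y\ge-C .
$$
So $\calN_1(y,t)\ge\calN_2(y,t)\ge-C$, and $\nu_y\le C\mu_{t-1}$ by (F4).
Then (F1) and \eqref{CutoffEq} give
$$
u_t(y)\big(1-u_t(y)\big)
=\Big(\int\chi_\eps^2\,d\nu_y-u_t(y)^2\Big)+\int\chi_\eps(1-\chi_\eps)\,d\nu_y\le C\eps,
$$
which proves \eqref{GapEq}.

By Lemma \ref{NoLossLem}, with $\theta=1$ and $b$ large, we have
$u_t(x_0)\ge\frac12$ for small $\eps$ and large $t$. Since $M$ is connected
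and $u_t$ is continuous, \eqref{GapEq} forces $u_t\ge1-C\eps$ on all of
$M$.

Finally, a heat solution $0\le u\le1$ satisfies
$\frac d{ds}\int u\,d\mu_s=-\int u\tr E\,d\mu_s$. This is at most
$\sqrt n\,\|E\|_{L^2(\mu_s)}$ in the setting of Theorem \ref{LengthThm},
and at most $\frac n{2s}\int u\,d\mu_s$ in that of Theorem \ref{GapThm}.
Therefore
$$
(1-C\eps)\Vol(M,g(t))\le\int u_t\,d\mu_t\le\int\chi_\eps\,d\mu_{t-1}+o(1)
\le\mu_\infty(\Omega_0)+o(1).
$$
So $\limsup\Vol(M,g(t))\le\mu_\infty(\Omega_0)$. On the other hand,
$\liminf\Vol(M,g(t))\ge\mu_\infty(\Omega)$ by Fatou's lemma. Hence
$\Omega=\Omega_0$ and the volume converges.
\end{proof}

\section{Three-manifolds and K\"ahler manifolds}\label{ExSec}

\subsection{Dimension three}

We begin by noting that, in every dimension, \eqref{DiniEq} is necessary
for smooth convergence on $M$ to a Ricci-flat metric. Near such a metric,
Haslhofer--M\"uller \cite{HM} prove the {\L}ojasiewicz--Simon inequality
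$|\lambda|^{1-\alpha}\le C\|\Ric+\nabla^2f_g\|_{L^2}$. Here
$\alpha\in(0,\frac12]$, and $f_g$ is the minimizer that defines $\lambda$.
Along the flow this gives $\lambda'\ge C^{-1}|\lambda|^{2-2\alpha}$, and so
$|\lambda|=O(t^{-1-\eps})$ for some $\eps>0$.

\begin{cor}\label{ThreeCor}
Let $n=3$.
\begin{enumerate}
\item If an immortal normalized Ricci flow has finite length, then either
it converges smoothly on $M$ to a metric of constant curvature, or each
component of $(\Omega,g_\infty)$ is a complete noncompact manifold of
finite volume and constant negative curvature.
\item An immortal Ricci flow converges smoothly on $M$ to a flat metric if
and only if it satisfies \eqref{DiniEq}.
\end{enumerate}
\end{cor}

\begin{proof}
Einstein three-manifolds have constant curvature. By Theorem
\ref{StructureThm}, the components of $\Omega$ are complete, and they are
compact if $\kappa\ge0$. A compact component is all of $M$. The necessity
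in (2) was noted above.
\end{proof}

\subsection{K\"ahler--Ricci flows of finite length}

Combining a cohomological computation with known estimates extends the
characterization in \cite{CR1} to all K\"ahler manifolds and classes. This
also provides flows to which Theorem \ref{LengthThm} applies with
$\Omega\ne M$.

\begin{theo}\label{KahlerThm}
Let $(M,\omega_0)$ be a closed K\"ahler manifold of complex dimension
$k\ge2$. The normalized Ricci flow starting at $\omega_0$ is immortal and
has finite length if and only if one of the following holds:
\begin{enumerate}
\item $[\omega_0]$ is a positive multiple of $c_1(M)$, and $M$ admits a
K\"ahler--Einstein metric;
\item $c_1(M)=0$ in $H^2(M,\mathbb R)$;
\item the canonical bundle $K_M$ is nef and big.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\partial_t\omega=-\Ric(\omega)$, $t\in[0,T)$, be the maximal
unnormalized flow. Here $T=\infty$ exactly when $K_M$ is nef \cite{TZ}. In
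this proof $R=\tr_\omega\Ric(\omega)$, angle brackets denote averages over
$M$, and $r=\langle R\rangle$. The function $P(t)=\int_M\omega^k$ is a
polynomial of degree at most $k$, with $P'/P=-r$ and
$P''/P=\langle R^2-|\Ric|^2\rangle$. Setting $h=P^{1/k}$, we obtain
\begin{equation}\label{KahlerEq}
\sigma(t)^2:=\Big\langle\Big|\Ric-\frac rk\omega\Big|^2\Big\rangle
=\big\langle(R-r)^2\big\rangle-k\frac{h''}h .
\end{equation}
By scale invariance, the length of the normalized flow is a constant
multiple of $\int_0^T\sigma\,dt$. The normalized flow is immortal exactly
when $\int_0^Th^{-1}dt=\infty$. This is automatic if $T=\infty$, and it
requires $P(T)=0$ if $T<\infty$.

Suppose that the normalized flow is immortal and has finite length. Let
$j$ be the degree of $P$ if $T=\infty$, and its order of vanishing at $T$
otherwise. Then $-h''/h$ equals $\frac jk(1-\frac jk)+o(1)$ times $t^{-2}$
or $(T-t)^{-2}$, respectively. So \eqref{KahlerEq} forces $j\in\{0,k\}$.
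If $T=\infty$ and $j=k$, then $K_M^k>0$, which is case (3). Otherwise $h$
is affine in $t$. The class $\xi=[\Ric(\omega_0)]-\frac{r(0)}k[\omega_0]$
is primitive, and $\xi^2\cdot[\omega_0]^{k-2}$ is a multiple of
$h''(0)=0$. By the Hodge--Riemann relations, $\xi=0$. This gives (2) if
$T=\infty$. If $T<\infty$, then $[\omega_0]$ is a positive multiple of
$c_1(M)$, and \cite{CR1} gives (1).

Conversely, (1) implies finite length by \cite{CR1}. In case (2) the flow
converges exponentially fast \cite{Ca}. In case (3),
$r=-k/t+O(t^{-2})$ and $h''/h=O(t^{-3})$. Also $0\le R+k/t\le C/t$, by the
maximum principle and Zhang's scalar curvature bound \cite{Z}. Hence
$$
\big\langle(R-r)^2\big\rangle\le\big\langle(R+k/t)^2\big\rangle
\le\frac Ct\Big(r+\frac kt\Big)=O(t^{-3}),
$$
and $\sigma=O(t^{-3/2})$ is integrable.
\end{proof}

\begin{remark}{\rm
Let $M$ be a minimal surface of general type that contains a $(-2)$-curve.
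The flow has finite length by Theorem \ref{KahlerThm}. Away from the
$(-2)$-curves it converges to the orbifold K\"ahler--Einstein metric of
the canonical model \cite{TZ}, so $\Sigma$ is finite and nonempty. Thus one
cannot take $\Omega=M$ in Theorem \ref{LengthThm}, and the codimension in
Theorem \ref{StructureThm} is optimal.}
\end{remark}

\section{Remarks and open questions}\label{RemSec}

\subsection{Convergence in the completion}

On a Fano manifold, mere convergence of the flow in the completion of
$(\calM,\gN)$ already implies smooth convergence \cite{CR1}. Our argument
uses the length of the path, and not only the distance between its points.
We do not know whether the hypothesis of Theorem \ref{LengthThm} can be
weakened in this way.

\subsection{The converse problem}

We have not proved that convergence to a singular Einstein metric implies
\eqref{LengthEq} or, in the Ricci-flat case, \eqref{DiniEq}. This appears
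to call for a {\L}ojasiewicz inequality near singular spaces. It would
also be interesting to know what happens in the narrow range between
\eqref{DiniEq} and the universal rate. For instance, does the
integrability of $\lambda(g(t))$ rule out collapse?

\subsection{The singular set}

The set $\Sigma$ is defined intrinsically, through the completion of
$\Omega$, and we have said nothing about $M\setminus\Omega$ as a subset of
$M$. In the example above it is a union of complex curves. Must it always
have Lebesgue measure zero?

\begin{thebibliography}{PSSW}

\bibitem[B1]{B1} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a
Ricci flow background}, arXiv:2008.07093.

\bibitem[B2]{B2} R.~H. Bamler, \emph{Structure theory of non-collapsed
limits of Ricci flows}, arXiv:2009.03243.

\bibitem[BZ]{BZ} R.~H. Bamler, Q.~S. Zhang, \emph{Heat kernel and curvature
bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319
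(2017).

\bibitem[Ca]{Ca} H.-D. Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math.
81 (1985).

\bibitem[Cl]{Cl} B. Clarke, \emph{The Riemannian $L^2$ topology on the
manifold of Riemannian metrics}, Ann. Global Anal. Geom. 39 (2011).

\bibitem[CR1]{CR1} B. Clarke, Y.~A. Rubinstein, \emph{Ricci flow and the
metric completion of the space of K\"ahler metrics}, Amer. J. Math. 135
(2013), arXiv:1102.3787.

\bibitem[CR2]{CR2} B. Clarke, Y.~A. Rubinstein, \emph{Conformal
deformations of the Ebin metric and a generalized Calabi metric on the
space of Riemannian metrics}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 30 (2013), arXiv:1104.4314.

\bibitem[E]{E} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc.
Sympos. Pure Math. 15, Amer. Math. Soc., 1970.

\bibitem[FZZ]{FZZ} F. Fang, Y. Zhang, Z. Zhang, \emph{Non-singular
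solutions to the normalized Ricci flow equation}, Math. Ann. 340 (2008).

\bibitem[H1]{H1} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982).

\bibitem[H2]{H2} R.~S. Hamilton, \emph{Non-singular solutions of the Ricci
flow on three-manifolds}, Comm. Anal. Geom. 7 (1999).

\bibitem[HM]{HM} R. Haslhofer, R. M\"uller, \emph{Dynamical stability and
instability of Ricci-flat metrics}, Math. Ann. 360 (2014).

\bibitem[HY]{HY} W. He, L. Yan, \emph{Backward pseudolocality of
$G_2$-Laplacian flow}, arXiv:2610.38418.

\bibitem[HN]{HN} H.-J. Hein, A. Naber, \emph{New logarithmic Sobolev
inequalities and an $\epsilon$-regularity theorem for the Ricci flow},
Comm. Pure Appl. Math. 67 (2014).

\bibitem[Hi]{Hi} C. Hilaire, \emph{The long-time behavior of the Ricci
tensor under the Ricci flow}, arXiv:1204.6733.

\bibitem[Hu]{Hu} S. Huang, \emph{On the long-time behavior of immortal
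Ricci flows}, arXiv:1908.05410.

\bibitem[KZ]{KZ} S. Kuang, Q.~S. Zhang, \emph{A gradient estimate for all
positive solutions of the conjugate heat equation under Ricci flow}, J.
Funct. Anal. 255 (2008).

\bibitem[Mi]{Mi} W. Mio, \emph{The metric quotient of the Ebin distance by
diffeomorphisms is a ray}, arXiv:2612.03599.

\bibitem[P]{P1} G. Perelman, \emph{The entropy formula for the Ricci flow
and its geometric applications}, arXiv:math/0211159.

\bibitem[PSSW]{PSSW} D.~H. Phong, J. Song, J. Sturm, B. Weinkove, \emph{The
K\"ahler--Ricci flow and the $\bar\partial$ operator on vector fields}, J.
Differential Geom. 81 (2009).

\bibitem[TZ]{TZ} G. Tian, Z. Zhang, \emph{On the K\"ahler--Ricci flow on
projective manifolds of general type}, Chinese Ann. Math. Ser. B 27
(2006).

\bibitem[Z]{Z} Z. Zhang, \emph{Scalar curvature bound for K\"ahler--Ricci
flows over minimal manifolds of general type}, Int. Math. Res. Not. (2009).

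\end{thebibliography}

\end{document}
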